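\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\supp}{supp}
\title[Intrinsically harmonic $1$-forms]{An elementary proof of the characterization of intrinsically harmonic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a closed $1$-form on a closed oriented manifold. By a theorem
of Calabi and Volkov, some Riemannian metric makes $\omega$ harmonic exactly
when $\omega$ is transitive and some metric makes it harmonic near its zero
set. For general zero sets the known proof relies on unique continuation,
B\"ar's structure theorem for zero sets, dimension theory and \v Cech
cohomology. We give a proof that needs none of these. They are replaced by
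the observation that a flow which fixes a closed set preserves each component
of its complement, and hence the volume of that component.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $M$ is a closed oriented $n$-manifold, $\omega$ is a closed
$1$-form on $M$, and $S$ is the zero set of $\omega$. All objects are of class
$C^\infty$. One calls $\omega$ \emph{intrinsically harmonic} if
$d\star_g\omega=0$ for some Riemannian metric $g$ on $M$, and \emph{locally
intrinsically harmonic} if this equation holds on an open neighbourhood of $S$
for some metric on that neighbourhood. The form is \emph{transitive} if every
point outside $S$ lies on an embedded loop along which $\omega$ is positive.
The subject begins with a result of 1969.

\begin{theorem}[Calabi \cite{Ca}]
If the zeros of $\omega$ are nondegenerate, then intrinsic harmonicity of
$\omega$ is equivalent to transitivity.
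\end{theorem}

Honda \cite{Ho} obtained a counterpart for $(n-1)$-forms. Latschev \cite{La}
allowed $S$ to be a Euclidean neighbourhood retract, provided that $\omega$ is
harmonic near $S$ for a real analytic metric; see the account in \cite{Vo}.
In 2007 Volkov removed both restrictions.

\begin{theorem}[Volkov \cite{Vo}]\label{main}
A closed $1$-form $\omega$ on a closed oriented manifold is intrinsically
harmonic if and only if\\
(a) $\omega$ is locally intrinsically harmonic, and\\
(b) $\omega$ is transitive.
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{main}, with
no assumption on $S$ and with a local metric that is merely smooth.

What separates the general case from Calabi's is one step: the closed
$(n-1)$-form $\star\omega$, given near $S$, has to be continued to a closed
form on $M$. Volkov does this by proving that it is exact near $S$. The
theorems of Aronszajn \cite{Ar} and B\"ar \cite{Ba} place $S$ in a countable
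union of submanifolds of codimension at least two. The countable sum theorem
of dimension theory then gives $\dim S\le n-2$, and continuity of \v Cech
cohomology gives the exactness. This is the only earlier proof of the full
theorem known to us. In the recent version for two-valued forms by Chen, He and
Yan \cite{CHY}, exactness of $\star\omega$ near the zero and singular sets is
a hypothesis.

We bypass exactness, and we use no information about the size or shape of $S$.
The obstruction to the continuation consists of one number for each component
of $M\setminus S$, namely the rate at which the flow of the vector field dual
to $\omega$ changes the volume of that component. This rate is zero, since the
flow maps the component onto itself. That is the whole of Lemma~\ref{extend}
below, and its use here is the contribution of this note.

The remaining ideas are not new. The recurrence argument for necessity is the
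one in \cite{Vo}. Thickening positive loops and then adapting the metric is
Calabi's method \cite{Ca}, also followed in \cite{Vo}; an explicit formula for
the metric in dimension three, close to ours, is in \cite[Section 2.4]{CH}.
Cutting off a vector field and then correcting its divergence, subject to a
flux condition, is familiar from the pasting lemmas of conservative dynamics
\cite{AM,Te}. All these steps are written out below. Apart from basic calculus
on manifolds, the proof quotes only the two textbook facts of
Section~\ref{prelim}.

\section{Preliminaries}\label{prelim}

\begin{definition}
A positive loop is an embedding $\gamma\colon S^1\to M$ with
$\omega(\dot\gamma)>0$ everywhere. Thus $\omega$ is transitive if the positive
loops cover $M\setminus S$.
\end{definition}

Given a volume form $\mu$, a vector field $X$ is \emph{divergence-free} if
$L_X\mu=d\,i_X\mu$ vanishes, that is, if its flow preserves $\mu$. The map
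$X\mapsto i_X\mu$ identifies vector fields with $(n-1)$-forms. If $\mu$ is the
volume form of a metric $g$ and $X$ is the $g$-dual of $\omega$, meaning that
$g(X,\cdot)=\omega$, then $\star_g\omega=i_X\mu$. So $\omega$ is harmonic for
$g$ exactly when its dual vector field is divergence-free.

The first fact we quote is Poincar\'e's recurrence theorem
\cite[Theorem 1.4]{Wa}.

\begin{proposition}\label{rec}
If a flow preserves a finite measure and $Q$ is a set of positive measure,
then almost every point of $Q$ returns to $Q$ at arbitrarily large times.
\end{proposition}

The second is the computation of compactly supported de Rham cohomology in the
top degree \cite[Theorem 17.30]{Lee}.

\begin{proposition}\label{top}
On a connected oriented $n$-manifold without boundary, a compactly supported
$n$-form with integral zero is the differential of a compactly supported
$(n-1)$-form.
\end{proposition}

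If $n=1$, each side of the equivalence in Theorem~\ref{main} says that on every
component of $M$ the form vanishes either everywhere or nowhere. (A harmonic
form then has locally constant length, and a nowhere vanishing form is harmonic
for $g=\omega\otimes\omega$.) From now on $n\ge2$.

\section{Proof of Theorem \ref{main}}

\subsection*{Necessity}
Let $\omega$ be harmonic for $g$, with dual vector field $X$. Condition (a) is
clear. To prove (b), fix $p\notin S$. Take a small closed disc $D$ centred at
$p$ in the level set of a local primitive of $\omega$, and move it by the flow
of $X/\omega(X)$. This gives coordinates $(x,t)$ on a neighbourhood of a box
$Q=D\times[-\varepsilon,\varepsilon]$ in which $p=(0,0)$, $\omega=dt$, and $X$
is a positive multiple of $\partial_t$.

Every orbit of $X$ that meets $Q$ leaves it through the top face, and orbits
can enter only through the bottom face. The flow preserves volume, so by
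Proposition~\ref{rec} some orbit leaves $Q$ at a point $(a,\varepsilon)$ and
first comes back at a point $(b,-\varepsilon)$. The arc between these points is
embedded, since otherwise the orbit would be periodic and would have returned
to $(a,\varepsilon)$ earlier. Close it up inside $Q$ by a graph
$t\mapsto(x(t),t)$ with $x(t)=b$ near $-\varepsilon$, $x(0)=0$, and $x(t)=a$
near $\varepsilon$. The result is a positive loop through $p$.

\subsection*{Sufficiency}
Assume (a) and (b). Using a cut-off function, choose a metric $h$ on $M$ that
agrees near $S$ with the local metric from (a). Let $\mu$ be the volume form of
$h$, and let $Y$ be the $h$-dual of $\omega$. Then $Y$ vanishes on $S$, it is
divergence-free near $S$, and $\omega(Y)=|\omega|_h^2>0$ on $M\setminus S$. We
first make $Y$ divergence-free everywhere, then restore positivity, and finally
adjust the metric.

\begin{lemma}\label{extend}
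Let $\mu$ be a volume form on $M$ and let $S\subset M$ be any closed set. If a
vector field $Y$ on $M$ vanishes on $S$ and is divergence-free near $S$, then
some divergence-free vector field $Z$ on $M$ equals $Y$ near $S$.
\end{lemma}

\begin{proof}
The $n$-form $\eta=L_Y\mu=d\,i_Y\mu$ has compact support in $M\setminus S$. Let
$C$ be a component of $M\setminus S$. The flow $\phi^t$ of $Y$ fixes every point
of $S$, so an orbit through a point of $C$ never meets $S$ and stays in $C$.
Hence $\phi^t(C)=C$, and
\[
\int_C\eta=\frac{d}{dt}\Big|_{t=0}\int_C(\phi^t)^*\mu
=\frac{d}{dt}\Big|_{t=0}\int_{\phi^t(C)}\mu=0 .
\]
Differentiation under the integral is allowed because $M$ is compact.

The components of $M\setminus S$ are open and disjoint, so $\supp\eta$ meets
only finitely many of them, each in a compact set. Applying
Proposition~\ref{top} to these components, we get $\eta=d\beta$ with $\beta$
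compactly supported in $M\setminus S$. Define $Z$ by $i_Z\mu=i_Y\mu-\beta$.
\end{proof}

Take $Z$ as in the lemma, and a compact set $K\subset M\setminus S$ outside
which $Z=Y$. By (b), each $p\in K$ lies on a positive loop. Since $M$ is
oriented, this loop is the core $S^1\times\{0\}$ of a tubular neighbourhood
$S^1\times B$, where $B\subset\mathbb R^{n-1}$ is an open ball about $0$. Choose
the coordinates $(\theta,x)$ so that
$\mu=m\,d\theta\wedge dx_1\wedge\dots\wedge dx_{n-1}$ with $m>0$, and shrink
$B$ so that $\omega(\partial_\theta)>0$ on the whole tube. Let $\rho\ge0$ be a
compactly supported function on $B$ with $\rho(0)>0$, and extend
\[
W_p=\frac{\rho(x)}{m}\,\partial_\theta
\]
by zero to $M$. The form
$i_{W_p}\mu=\rho(x)\,dx_1\wedge\dots\wedge dx_{n-1}$ is closed, so $W_p$ is
divergence-free. Its support misses $S$, and $\omega(W_p)\ge0$, with strict
inequality near $p$. By compactness, a finite sum $W$ of such fields has
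$\omega(W)>0$ on $K$. Put
\[
X=Z+cW,
\]
where the constant $c>0$ is so large that $\omega(X)>0$ on $K$. Outside $K$ we
have $\omega(X)\ge\omega(Z)=\omega(Y)$. Therefore
\begin{itemize}
\item[(i)] $X$ is divergence-free and equals $Y$ near $S$;
\item[(ii)] $\omega(X)>0$ on $M\setminus S$.
\end{itemize}

It remains to find a metric with volume form $\mu$ for which $X$ is dual to
$\omega$. By (ii), the tangent bundle of $M\setminus S$ splits as
$\mathbb RX\oplus\ker\omega$. Define a metric $g$ on $M\setminus S$ by making
the two summands orthogonal and setting
\[
g(X,X)=\omega(X),\qquad
g|_{\ker\omega}=\left(\frac{\omega(X)}{\omega(Y)}\right)^{1/(n-1)}h|_{\ker\omega}.
\]
Then $g(X,\cdot)=\omega$. Let $\mu_g$ be the volume form of $g$, and let
$e_2,\dots,e_n$ be an $h$-orthonormal basis of $\ker\omega$ such that
$X,e_2,\dots,e_n$ is positively oriented. The $h$-component of $X$ normal to
$\ker\omega$ has length $\omega(X)/|\omega|_h$, so
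\[
\mu_g(X,e_2,\dots,e_n)
=\omega(X)^{1/2}\left(\frac{\omega(X)}{\omega(Y)}\right)^{1/2}
=\frac{\omega(X)}{|\omega|_h}
=\mu(X,e_2,\dots,e_n).
\]
Thus $\mu_g=\mu$. At points where $X=Y$, the conditions defining $g$ are
satisfied by $h$, so $g=h$ there. By (i), setting $g=h$ on $S$ therefore gives
a smooth metric on $M$, and $\star_g\omega=i_X\mu$ holds everywhere. This form
is closed by (i), so $\omega$ is harmonic for $g$. Theorem~\ref{main} is
proved. \qed

\section{Concluding remarks}

The proof of sufficiency never used the equation $d\omega=0$. It therefore
shows slightly more. Let $n\ge2$, and let $\omega$ be any transitive $1$-form,
closed or not, that is co-closed near its zero set for a metric $h$ on $M$.
Then $\omega$ is co-closed on all of $M$ for a metric that equals $h$ near the
zero set and has the same volume form as $h$. In this generality the bound
$\dim S\le n-2$, on which the argument of \cite{Vo} rests, is false.

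\begin{example}
On the flat torus $\mathbb R^2/(2\pi\mathbb Z)^2$ the form $\sin x\,dy$ is
co-closed. It is transitive, because the circles $x=\mathrm{const}$ outside its
zero set are positive loops when suitably oriented. The zero set is a pair of
circles that separates the torus.
\end{example}

The method is specific to degree one. For a $k$-form, the obstruction to
continuing the Hodge dual from a neighbourhood of $S$ lies in
$H^{n-k+1}_c(M\setminus S)$. Only for $k=1$ is this the top degree, where a
class is determined by its integrals over the components. We make no claim
about forms of higher degree.

\begin{thebibliography}{99}

\bibitem{AM} A.~Arbieto and C.~Matheus, A pasting lemma and some applications
for conservative systems, arXiv:math/0601433.

\bibitem{Ar} N.~Aronszajn, A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
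J. Math. Pures Appl. (9) 36 (1957), 235--249.

\bibitem{Ba} C.~B\"ar, Zero sets of solutions to semilinear elliptic systems of
first order, Invent. Math. 138 (1999), 183--202.

\bibitem{Ca} E.~Calabi, An intrinsic characterization of harmonic one-forms,
in: Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969,
101--117.

\bibitem{CH} J.~Chen and S.~He, Examples of $\mathbb Z/2$-harmonic $1$-forms,
arXiv:2609.18915.

\bibitem{CHY} J.~Chen, S.~He and D.~Yan, Calabi surgery for $\mathbb Z/2$
harmonic $1$-forms, arXiv:2607.24281.

\bibitem{Ho} K.~Honda, On harmonic forms for generic metrics, PhD thesis,
Princeton University.

\bibitem{La} J.~Latschev, Closed forms transverse to singular foliations,
Manuscripta Math. 121 (2006), 293--315.

\bibitem{Lee} J.~M.~Lee, Introduction to Smooth Manifolds, 2nd ed., Graduate
Texts in Mathematics 218, Springer, 2013.

\bibitem{Te} P.~Teixeira, On the conservative pasting lemma, arXiv:1611.01694.

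\bibitem{Vo} E.~Volkov, Characterization of intrinsically harmonic forms,
J. Topol. 1 (2008), 643--650; arXiv:0706.2232.

\bibitem{Wa} P.~Walters, An Introduction to Ergodic Theory, Graduate Texts in
Mathematics 79, Springer, 1982.

\end{thebibliography}
\end{document}
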